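\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Proof}{\medskip\centerline{\bf Proof:}\medskip\noindent}
\newcommand{\Step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Characteristic integrals in 3D and Segre types of quadratic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ferapontov and Moss proved that a quasilinear wave equation in 3D with sufficiently many characteristic integrals is linearly degenerate, and that in the integrable linearly degenerate cases these integrals form a Veronese threefold. We classify all equations with sufficiently many characteristic integrals, without assuming integrability. Seven integrals already force linear degeneracy, while six do not. The integrals of a linearly degenerate equation, if there are any, form a conic, a Veronese surface or a Veronese threefold, and we list the nineteen Segre types for which this happens. The threefold occurs precisely for the integrable equations and for the equation of minimal hypersurfaces.
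\end{abstract}

\section{Introduction}

Consider a quasilinear equation in three independent variables,
\begin{equation}\label{eq}
f_{ij}(p)\,u_{ij}=0,\qquad p=(u_1,u_2,u_3),\qquad \det f\neq0,
\end{equation}
where $u_i=u_{x_i}$, $u_{ij}=u_{x_ix_j}$, and repeated indices are summed. We work locally, with complex-analytic functions. A triple $F_i(p)$ gives a conservation law $(F_i)_{x_i}=0$ when
\begin{equation}\label{cl}
F_{(i,j)}=\varrho f_{ij}
\end{equation}
for some function $\varrho$, the comma denoting differentiation by $p_j$ \cite{BFT}. A nonzero conservation law is a \emph{characteristic integral} if $f^{ij}F_iF_j=0$, where $(f^{ij})=f^{-1}$. As in \cite{FM}, the trivial laws ($\varrho=0$) are not factored out, since they affect this condition. Characteristic integrals are counted up to a constant factor. We write $V^r$ for the image of $\PP^r$ under the complete system of quadrics.

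Ferapontov and Moss \cite{FM} (see also \cite{Moss}) established two facts. First, (\ref{eq}) is linearly degenerate if it has `sufficiently many' characteristic integrals, meaning that their values satisfy no algebraic relation besides $f^{ij}F_iF_j=0$. Second, by a calculation for each normal form, the characteristic integrals of a linearly degenerate integrable equation form a $V^3$. The following examples show that there are further possibilities.

\Step{Example 1.} The equation $u_{22}+u_1u_{33}-u_3u_{13}=0$ is linearly degenerate and not integrable \cite{FM2}. Put $a=\alpha+\gamma u_2$, $b=\beta-\gamma u_3$, with constant $\alpha,\beta,\gamma$. Then
$$
(b^2u_3)_{x_1}+(2ab)_{x_2}+(a^2-b^2u_1)_{x_3}=2\gamma b\,(u_{22}+u_1u_{33}-u_3u_{13}).
$$
The characteristic condition, $u_3^2F_2^2=4F_1(u_1F_1+u_3F_3)$, holds identically. This gives a Veronese surface $V^2$ of characteristic integrals.

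\Step{Example 2.} The equation of minimal hypersurfaces,
\begin{equation}\label{min}
(1+u_ku_k)\,u_{ii}-u_iu_ju_{ij}=0,
\end{equation}
is not integrable either. Nevertheless it has a whole $V^3$ of characteristic integrals, which are written out in Sect.~4.

\medskip
In Sect.~2 we replace the hypothesis `sufficiently many' by the optimal one, `at least seven'.

In Sect.~3 we find the variety of characteristic integrals of every linearly degenerate equation. The two sections together classify the equations with sufficiently many integrals. The proof also explains why Veronese varieties appear: characteristic integrals are the squares of solutions of a linear spinor equation. Three calculations are deferred to the Appendix.

\medskip
The idea of taking a square root comes from conformal geometry, where null conformal Killing vectors in 3D correspond to twistor spinors, see e.g.\ \cite{HTZ}. We prolong our spinor equation in the way that is standard for the twistor equation \cite{BFGK}. The connection used here, however, has torsion and is built from a quadratic line complex.

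\section{Seven characteristic integrals and linear degeneracy}

Equation (\ref{eq}) is linearly degenerate if $f_{(ij,k)}=c_{(k}f_{ij)}$ for some covector $c$. In other words, at every point the cubic $f_{ij,k}v^iv^jv^k$ is divisible by the quadric $f_{ij}v^iv^j$.

\begin{theorem}\label{six}
An equation (\ref{eq}) that is not linearly degenerate has at most six characteristic integrals. This bound is attained.
\end{theorem}

\Proof
We start from the cubic condition of \cite{FM}. Put $F^i=f^{ij}F_j$. Differentiating $f^{ij}F_iF_j=0$ in the direction $F^k$ and using (\ref{cl}), we get
$$
f_{ij}F^iF^j=0,\qquad f_{ij,k}F^iF^jF^k=0 .
$$
At a generic point the conic is not a component of the cubic, so there are at most six possible directions for $F$. If $F$ and $\phi F$ are both conservation laws, then $\phi_{,i}F_j+\phi_{,j}F_i$ is a multiple of $f_{ij}$ of rank at most two. It therefore vanishes, and $\phi$ is constant. Thus distinct integrals have distinct directions at a generic point, which proves the bound.

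For sharpness take the six trivial conservation laws
$$
(1,\mp p_3,\pm p_2),\qquad(\pm p_3,1,\mp p_1),\qquad(\mp p_2,\pm p_1,1).
$$
They represent Klein's six fundamental linear complexes, and it is classical that their values lie on a conic \cite{Hudson}. Explicitly, set $a_i=p_i^2$ and define a symmetric matrix $g$ by cyclic permutations of
$$
g_{11}=2a_2a_3(1+a_1^2)-2a_1(a_2^2+a_3^2),\qquad
g_{12}=p_1p_2(1+2a_1a_2a_3-a_1^2-a_2^2-a_3^2).
$$
Then $p_3g_{12}=p_2g_{13}$ and $g_{11}+a_3g_{22}+a_2g_{33}=2p_2p_3g_{23}$, and cyclically. Also $\det g=2a_1a_2a_3+O(|p|^8)$ is not identically zero. So all six laws are characteristic for $f=g^{-1}$.

For a linearly degenerate equation the $f_{ij}$ are, up to a common factor, polynomials of degree at most two (see (\ref{monge}) below). Ratios of entries of $f^{-1}$ then have degree at most four. But on the line $a_2=2$, $a_3=3$ the ratio $g_{12}/g_{11}$ is a constant multiple of
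$$
p_1(p_1^4-12p_1^2+12)/(6p_1^4-13p_1^2+6),
$$
which has degree five. Hence this equation is not linearly degenerate.\hfill$\square$

\section{Characteristic integrals of linearly degenerate PDEs in 3D}

Let $\Omega$ be the Pl\"ucker form on $\Lambda=\Lambda^2\C^4$, and put ${\bf p}=(1,p)$. Equation (\ref{eq}) is linearly degenerate if and only if, after multiplication by a function,
\begin{equation}\label{monge}
f_{ij}\,dp_idp_j=Q({\bf p}\wedge d{\bf p})
\end{equation}
for a constant quadratic form $Q$ on $\Lambda$, see \cite{FM2}. The lines with $Q=0$ form a quadratic complex. Write $Q(\eta,\eta')=\Omega(A\eta,\eta')$, and add a multiple of $\Omega$ to $Q$ so that $\tr A=0$. The Segre symbol lists the sizes of the Jordan blocks of $A$. Blocks share a round bracket exactly when they have the same eigenvalue. We quote the following from \cite[Theorems 3 and 4]{FM2}; integrability is meant in the sense of hydrodynamic reductions.

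\begin{theorem}[Ferapontov and Moss]\label{known}
A linearly degenerate equation (\ref{eq}) is integrable if and only if its Segre symbol is one of
\begin{equation}\label{int}
[(11)(11)(11)],\ \ [(11)(22)],\ \ [(33)],\ \ [(11)(112)],\ \ [(123)],\ \ [(222)].
\end{equation}
Up to complex linear changes of $x_1,x_2,x_3,u$, the symbol $[(111)(111)]$ corresponds to equation (\ref{min}).
\end{theorem}

A three-dimensional subspace of $\Lambda$ on which $\Omega$ vanishes represents either all lines through a point (a \emph{star}) or all lines in a plane. It is a star exactly when it meets a given star in odd dimension. For the symbols $[2(22)]$ and $[(24)]$, the first halves of the Jordan chains of $A$ (starting from the eigenvectors) span such a subspace. We add the subscript $\alpha$ when it is a star.

We can now state the classification.

\begin{theorem}\label{main}
The characteristic integrals of a linearly degenerate equation (\ref{eq}) form

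\smallskip\noindent
(i) a Veronese threefold $V^3$ if the Segre symbol is $[(111)(111)]$ or one of (\ref{int});

\smallskip\noindent
(ii) a Veronese surface $V^2$ if it is $[2(112)]$, $[(114)]$, $[2(22)]_\alpha$ or $[(24)]_\alpha$;

\smallskip\noindent
(iii) a conic $V^1$, consisting of trivial conservation laws, if it is one of
\begin{gather*}
[111(111)],\quad[1(11)(111)],\quad[12(111)],\quad[(12)(111)],\\
[3(111)],\quad[11(112)],\quad[1(113)],\quad[1(122)].
\end{gather*}
In all other cases there are no characteristic integrals.
\end{theorem}

\Proof
We reduce the problem to a linear system (Steps 1 and 2), find three situations in which it has solutions (Step 3), and show that there are no others (Step 4). On $\C^3$ we use the bilinear dot and cross products, and we write $J_vw=v\times w$. Scalars are identified with scalar matrices, and $\adj$ is the adjugate.

\Step{Step 1: a moving frame.}
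On the star $\alpha_p={\bf p}\wedge\C^4$ the form $\Omega$ vanishes, while $Q$ is nondegenerate by (\ref{monge}). Choose a $Q$-orthonormal frame $e_i(p)$ of $\alpha_p$. Then $e_i,Ae_i$ is a basis of $\Lambda$. Writing $\eta=X_ie_i+Y_iAe_i$ as $(X,Y)$, we have
$$
A(X,Y)=(NY,\,X+2SY),\qquad \Omega=2X\cdot Y+2Y\cdot SY
$$
with $3\times3$ matrices $S(p)$, $N(p)$ and $\tr S=0$. Both matrices are symmetric, because $2S$ and $N+4S^2$ are the Gram matrices of the $Ae_i$ for $\Omega$ and $Q$. Put
$$
\Delta=N+4\adj S,\qquad \tau=\tfrac13\tr\Delta,\qquad B=\Delta S,\qquad J_\kappa=[S,\Delta]=[S,N],
$$
where $\adj S=S^2-\frac12\tr S^2$. The elementary divisors of $A$ are those of
\begin{equation}\label{M}
M(\lambda)=\lambda^2-2\lambda S-N=\adj(\lambda+2S)-\Delta .
\end{equation}
The eigenvectors of $A$ are $((\lambda-2S)Y,Y)$ with $M(\lambda)Y=0$.

Let $\eta$ be constant. Since $Y_i=\Omega(\eta,e_i)$,
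$$
dY_i=\Omega(e_j,de_i)X_j+Q(e_j,de_i)Y_j ,
$$
and both matrices here are skew. Absorb the second into a metric connection $D$. On a tangent vector $\dot p\neq0$ the first matrix is nonzero, and its kernel is the line ${\bf p}\wedge\dot{\bf p}$. We write it as $J_v$ and identify $\dot p$ with $v$. Thus $D_vY=v\times X$.

Applied to the constant vector $A\eta$, this formula gives $D_vX=-2SJ_vX+(J_vN-2D_vS)Y$. The constancy of $\Omega(\eta,\eta)$ then gives $2D_vS=[J_v,N]$. Therefore
\begin{equation}\label{XY}
D_vY=v\times X,\qquad D_vX=-2SJ_vX+NJ_vY .
\end{equation}
Applying the second formula to $A\eta$ we find $D_vN$, and hence $D_v\Delta$:
\begin{equation}\label{str}
\begin{gathered}
D_vS=\tfrac12[J_v,N],\qquad D_vN=2(NJ_vS-SJ_vN),\\
D_v\Delta=2(J_v\Delta S-S\Delta J_v)-4\,\kappa\cdot v .
\end{gathered}
\end{equation}
Let $[D_v,D_w]=D^2_{v,w}-D^2_{w,v}$ be the commutator of second covariant derivatives, and let $z=v\times w$. For symmetric $K$ one has $J_vKJ_w-J_wKJ_v=J_{Kz}$, so (\ref{XY}) yields
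\begin{equation}\label{ric}
[D_v,D_w]\,Y=2D_{Sz}Y-Nz\times Y .
\end{equation}
As $X$ and $Y$ are arbitrary at a point, this determines the torsion and curvature of $D$. So (\ref{ric}) holds for all vector fields $Y$.

A covector $F_i$ defines the linear function ${\bf p}\wedge\dot{\bf p}\mapsto F_i\dot p_i$ on $\alpha_p$. From now on we write this function as $F\cdot X$. Along a straight line traversed with constant velocity, $\eta={\bf p}\wedge\dot{\bf p}$ is constant, $Y=0$ and $v\parallel X$. Hence $D_vX=0$ and $F_{i,j}\dot p_i\dot p_j=X\cdot D_vF$.

It follows that $F$ is a conservation law if and only if $v\cdot D_vF=0$ for all null $v$. It is characteristic if and only if $F\cdot F=0$, and trivial if and only if $v\cdot D_vF=0$ for all $v$. The trivial laws form a six-dimensional space, so they are exactly the components $Y_\eta$ of the constant vectors $\eta$.

\Step{Step 2: the spinor equation.}
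Let vectors act on the spinor space $\C^2$, with symplectic form $\langle\,,\rangle$, by traceless matrices $\hat v$ such that
$$
\hat v\hat w=-\tfrac14\,v\cdot w+\tfrac12\,\widehat{v\times w}.
$$
The connection $D$ lifts to spinors, and (\ref{ric}) becomes $[D_v,D_w]=2D_{Sz}-\widehat{Nz}$. We identify $\mathrm{Sym}^2\C^2$ with $\C^3$ by $w\cdot(\psi\chi)=-2\langle\psi,\hat w\chi\rangle$. The null vectors are the squares $\xi^2$, and $\xi^2\cdot(\psi\chi)=2\langle\xi,\psi\rangle\langle\xi,\chi\rangle$. For spinor fields $\psi,\chi$ and $v=\xi^2$ we obtain
\begin{equation}\label{leib}
v\cdot D_v(\psi\chi)=2\langle\xi,D_v\psi\rangle\langle\xi,\chi\rangle+2\langle\xi,\psi\rangle\langle\xi,D_v\chi\rangle .
\end{equation}
Hence $F=\psi^2$ is a conservation law if and only if the binary cubic $\langle\xi,D_{\xi^2}\psi\rangle$ vanishes. These are four independent conditions on the six components of $D\psi$. They say that, for some spinor $\pi$,
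\begin{equation}\label{tw}
D_v\psi=\hat v\pi .
\end{equation}
Let $\mathcal K$ be the solution space of (\ref{tw}), and $k=\dim\mathcal K$. In part A of the Appendix we show that (\ref{tw}) implies
\begin{equation}\label{pro}
D_v\pi=4\widehat{Sv}\,\pi-\widehat{Pv}\,\psi,\qquad P=2N-\tr N .
\end{equation}
So the pairs $(\psi,\pi)$ are the parallel sections of an analytic connection of rank four. In particular $k\le4$, and $k$ does not change when the (simply connected) domain is shrunk. The curvature, also computed in part A, annihilates $(\psi,\pi)$ exactly when
\begin{equation}\label{curv}
3\,\widehat{(\Delta-\tau)z}\;\pi=(\kappa\cdot z+\widehat{Cz})\,\psi\quad\text{for all }z,\qquad C=2B^t+4B-2\tr B .
\end{equation}

We claim that the product map from $\mathrm{Sym}^2\mathcal K$ to conservation laws is injective. Write $\mathcal K=\mathcal K_1\oplus\mathcal K_0$, where $\mathcal K_0$ consists of the solutions vanishing at a chosen point, and expand an element of the kernel about that point.

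At order zero, its $\mathrm{Sym}^2\mathcal K_1$ part vanishes. At order one we get $\psi(\hat v\pi)+\psi'(\hat v\pi')=0$ for all $v$, where $\psi,\psi'$ is a basis of $\C^2$. Then $\hat v\pi\parallel\psi'$ and $\hat v\pi'\parallel\psi$ for all $v$, so $\pi=\pi'=0$ and the mixed part vanishes. At order two, a direction with invertible $\hat v$ shows that the $\mathrm{Sym}^2\mathcal K_0$ part vanishes.

Consequently \emph{the characteristic integrals form a Veronese variety $V^{k-1}$}, empty if $k=0$. It remains to find $k$.

\Step{Step 3: three sources of solutions.} Consider the following conditions.

\smallskip
(H$_3$) The matrix $\Delta$ is scalar at every point.

(H$_2$) $Q$ vanishes on a star $\mathcal L$ containing a two-dimensional space $E$ of eigenvectors of $A$.

(H$_1$) $A$ has a three-dimensional eigenspace.

\medskip\noindent
\emph{Condition} (H$_3$) \emph{is equivalent to $k=4$, and holds exactly for the symbols in} (i).

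If $k=4$, then (\ref{curv}) with $\psi=0$ gives $\Delta=\tau$. Conversely, let $\Delta=\tau$. By (\ref{str}) the traceless matrix $\tau[J_v,S]$ is scalar for all $v$, so $\tau S=0$. Then (\ref{curv}) holds identically and $k=4$.

If $S=0$ and $\tau\ne0$, then $M=\lambda^2-\tau$ and the symbol is $[(111)(111)]$. If $\tau=0$, then $M=\adj(\lambda+2S)$. Its invariant factors are $d_1d_2$, $d_1d_3$, $d_2d_3$, where the $d_i$ are those of $\lambda+2S$. The Jordan types $[111]$, $[12]$, $[3]$, $[1(11)]$, $[(12)]$, $[(111)]$ of $S$ give the six symbols (\ref{int}), in that order.

Conversely, for each of these seven symbols the traceless operator $A$ satisfies a relation $A^3=c_1A+c_0$. The $Y$-component of $A^3(X,0)$ is $(N+4S^2)X$, so $\Delta$ is scalar.

\medskip\noindent
\emph{Condition} (H$_2$) \emph{implies $k\geq3$. It holds without} (H$_3$) \emph{exactly for the symbols in} (ii).

We first show that (H$_2$) is equivalent to the following property at any one point:
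\begin{equation}\label{star}
\Delta\in\C\,dd^t\quad\text{and}\quad Sd=\sigma d\qquad\text{for some null vector }d\ne0\text{ and some }\sigma .
\end{equation}
If $Sd=\sigma d$ with $d$ null, then $S$ acts on $d^\perp/\C d$ as $-2\sigma$, and $\adj(2S-2\sigma)\in\C\,dd^t$. By (\ref{M}), property (\ref{star}) therefore means that for some $\lambda$, necessarily $\lambda=-2\sigma$,
$$
M(\lambda)Y=0\quad\text{and}\quad Y\cdot(\lambda-S)Y=0\qquad\text{for all }Y\in d^\perp .
$$
This says that $E=\{((\lambda-2S)Y,Y):Y\in d^\perp\}$ consists of eigenvectors and that $\Omega$ vanishes on $E$. In that case $\Omega$ and $Q$ vanish on $\mathcal L=E\oplus\C(d,0)$. This subspace meets $\alpha_p$ in dimension one, so it is a star. Conversely, given (H$_2$), we have $\mathcal L\cap\alpha_p=\C(d,0)$ with $d$ null. Since $E$ is $\Omega$-orthogonal to $(d,0)$, it has the above form.

Assume (H$_2$). The constant line $(A-\lambda)\mathcal L=\C\eta_0$ is spanned by $(-\lambda d,d)$. So the conservation law $Y_{\eta_0}$ is parallel to $d$, and $Y_{\eta_0}=\chi^2$ with $\chi\in\mathcal K$. For $\eta\in\mathcal L$ the conservation law $Y_\eta$ is orthogonal to $d$, hence $Y_\eta=\chi\psi_\eta$ for a spinor field $\psi_\eta$. By (\ref{leib}), $\psi_\eta\in\mathcal K$. The linear map $\eta\mapsto\psi_\eta$ is injective, so $k\ge3$.

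If moreover (H$_3$) fails, take a point where $\Delta\ne0$. Put $g=\lambda+2\sigma$ and $h=\lambda-4\sigma$, with $\lambda$ now a variable. In a suitable basis adapted to the flag $\C d\subset d^\perp$,
$$
\lambda+2S=\begin{pmatrix}g&-a&-b\\0&h&-a\\0&0&g\end{pmatrix},\qquad
M=\begin{pmatrix}gh&ag&1+a^2+bh\\0&g^2&ag\\0&0&gh\end{pmatrix}.
$$
All $2\times2$ minors of $M$ are divisible by $g^2$, and two of them are $g^2h^2$ and $-g^2(1+bh)$. The invariant factors are therefore $(1,g^2,g^2h^2)$ or $(g,g,g^2h^2)$. The symbol is $[2(22)]$ or $[2(112)]$ if $\sigma\ne0$, and $[(24)]$ or $[(114)]$ if $\sigma=0$.

It remains to test (H$_2$) for these four symbols. Note that $Q$ vanishes on a maximal $\Omega$-isotropic subspace exactly when that subspace is $A$-invariant. For $[2(22)]$ and $[(24)]$ the space $E$ is unique, and $A$ acts on $E^\perp/E$ as one Jordan block. The only candidate for $\mathcal L$ is then the span of the first halves of the chains, and (H$_2$) is the subscript $\alpha$.

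For $[2(112)]$ and $[(114)]$, add to the first halves of the even chains either of the two isotropic lines in the span of the $1\times1$ blocks. The two resulting candidates meet in dimension two, so one of them is a star.

\medskip\noindent
\emph{Condition} (H$_1$) \emph{implies $k\ge2$. It holds without} (H$_2$) \emph{and} (H$_3$) \emph{exactly for the symbols in} (iii).

Here $M(\lambda)=0$ for a constant $\lambda$, and the image of $A-\lambda$ consists of all vectors $(-\lambda Y,Y)$. For constant $\eta$ in this image, $D_vY=-\lambda\, v\times Y$, so $Y\cdot Y$ is constant. The laws $Y_\eta$ with $Y\cdot Y=0$ form a conic of characteristic integrals, and $k\geq2$. There are fourteen symbols with a bracket of exactly three blocks. Four appear in (i), two in (ii), and the other eight form the list (iii).

\Step{Step 4: there are no other solutions.}
Let $\psi\in\mathcal K$ be nonzero, and put $F=\psi^2$, $s=\langle\psi,\pi\rangle$. By (\ref{tw}), $v\cdot D_vF=s\,v\cdot v$, so $F$ is trivial exactly when $s\equiv0$. We prove:
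\begin{equation}\label{claim}
s\equiv0\ \Rightarrow\ (\mathrm H_1)\text{ or }(\mathrm H_2);\qquad\quad
s\not\equiv0\ \Rightarrow\ (\mathrm H_2)\text{ or }(\mathrm H_3).
\end{equation}

\noindent\emph{Case 1: $s\equiv0$.} Where $\psi\neq0$ we have $\pi=-\lambda\psi$ for a function $\lambda$, so $D_vF=-\lambda\,v\times F$. By (\ref{XY}), $F=Y_\eta$ for the constant vector
$$
\eta=(-\lambda F,F)=(A-\lambda)\,\ell,\qquad \ell=(F,0).
$$
The line $\ell(p)$ belongs to the complex and passes through $p$, so these lines depend on at least two parameters. Therefore $\lambda$ is an eigenvalue of $A$, and hence constant: otherwise $\ell=(A-\lambda)^{-1}\eta$ would depend on at most one parameter. For the same reason the eigenspace $E$ has dimension at least two.

If $\dim E=3$, we have (H$_1$). If $\dim E=2$, the lines $\ell(p)$ fill an open part of the projective plane of $\mathcal L=E\oplus\C\ell$. Then $\Omega$ and $Q$ vanish on $\mathcal L$, and $\mathcal L$ is a star because its lines sweep out an open set. This is (H$_2$).

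\medskip
For the other two cases we use consequences of (\ref{curv}) derived in part B of the Appendix. For all spinors $\xi$,
\begin{gather}
(\xi\pi)\cdot\Delta\xi^2=2\,(\xi\psi)\cdot B\xi^2,\label{I}\\
\langle\xi,\psi\rangle\;\xi^2\cdot(\adj\Delta)\xi^2+\langle\xi,\chi\rangle\;\xi^2\cdot S\xi^2=0,\label{II}
\end{gather}
where now $\chi=2\tau\pi+\frac{16}3\hat\kappa\psi-\frac43(\tr B)\psi$.

\medskip\noindent\emph{Case 2: $s\not\equiv0$ and $F\cdot SF\not\equiv0$.} Suppose (H$_3$) fails, and work on an open set where $s$, $F\cdot SF$ and $\Delta-\tau$ are nonzero. Setting $\xi=\psi$ in (\ref{II}) gives $\chi=-\gamma\psi$ for a scalar $\gamma$. Then (\ref{II}) shows that, for a scalar $\delta$,
$$
\adj\Delta=\gamma S+\delta .
$$

Suppose $\gamma\ne0$ at some point. There $S$ commutes with $\Delta$, so $\kappa=0$, and $\chi\parallel\psi$ forces $\tau=0$. Since $\gamma B+\delta\Delta=\det\Delta$ is scalar, (\ref{I}) reads $(\xi\pi')\cdot\Delta\xi^2=0$ with $\pi'=\pi+2\delta\psi/\gamma\neq0$. Thus the quartic $\xi^2\cdot\Delta\xi^2$ has zero derivative in the direction $\pi'$, and is a multiple of $\langle\xi,\pi'\rangle^4$. The traceless matrix $\Delta$ then has rank one, so $\gamma S+\delta=0$ and $S=0$. This is a contradiction.

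Hence $\gamma\equiv0$, so $\chi=0$ and $\adj\Delta$ is scalar. As $\Delta$ is not scalar, $\Delta=dd^t$ on an open set. It follows that $a\cdot(D_v\Delta)b=0$ whenever $a,b\perp d$. By (\ref{str}) this reads
$$
(a\cdot J_vd)(b\cdot Sd)+(b\cdot J_vd)(a\cdot Sd)=2(\kappa\cdot v)(a\cdot b).
$$
If $d$ were not null, taking $a=b$ along each of the two null directions of $d^\perp$ would give $Sd=\sigma d$. Then (\ref{I}) would give $\hat d(\pi-2\sigma\psi)=0$ with $\hat d$ invertible, contradicting $s\ne0$.

So $d$ is null, and $a=d$ gives $d\cdot Sd=0$. Now $\tau=\tr B=0$, and $\kappa=d\times Sd$ is a multiple of $d$. The equation $\chi=0$ becomes $\hat\kappa\psi=0$. If $\kappa\ne0$, then $F\parallel d$, contradicting $F\cdot SF\ne0$. Thus $Sd\parallel d$, which is (\ref{star}).

\medskip\noindent\emph{Case 3: $s\not\equiv0$ and $F\cdot SF\equiv0$.} Part C of the Appendix shows that, wherever $s\ne0$, either $\Delta$ is scalar or (\ref{star}) holds. This completes the proof of (\ref{claim}).

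\medskip
We can now read off $k$. In case (i), $k=4$. In case (ii), $3\le k<4$. In all other cases (H$_2$) and (H$_3$) fail, so $s\equiv0$ for every solution. The values $(\psi,\pi)$ at a point then form an isotropic subspace for the nondegenerate quadratic form $\langle\psi,\pi\rangle$ on $\C^4$, whence $k\le2$. If (H$_1$) holds, we are in case (iii) and $k=2$. If it fails, (\ref{claim}) gives $k=0$.\hfill$\square$

\medskip
All nineteen types occur, since $S$ and $N$ can be prescribed freely at one point. Theorems \ref{six}--\ref{main} give sharp converses to both results of \cite{FM}.

\begin{corollary}
For an arbitrary equation (\ref{eq}) the following are equivalent: (a) it has at least seven characteristic integrals; (b) it has sufficiently many; (c) it is linearly degenerate of one of the nineteen types in Theorem \ref{main}.
\end{corollary}

Indeed, (b) implies (a), which implies (c). Under (c) there are two independent solutions of (\ref{tw}). By the proof of Theorem \ref{six} their values at a generic point are independent, so the squares of their combinations fill the null cone there.

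\begin{corollary}
An equation (\ref{eq}) has a three-parameter family of characteristic integrals if and only if it is either linearly degenerate and integrable, or equivalent to the equation of minimal hypersurfaces. No equation (\ref{eq}) has a larger family.
\end{corollary}

\section{Concluding remarks}

The integrals of (\ref{min}) can be written explicitly. Here $f_{ij}dp_idp_j=\omega_\pm\cdot\omega_\pm$, where the vectors $\omega_\pm=dp\pm p\times dp$ are constant along straight lines. If $\omega_-=\xi^2$, then $\omega_+=(\nu\xi)^2$ with $\nu=(1+2\hat p)/\sqrt{1+p\cdot p}$. So $\xi$ and $\nu\xi$ are both constant along the lines of the complex, and the characteristic integrals are
$$
F_i\,dp_i=(a+\nu^{-1}b)^2\cdot\omega_-,\qquad a,b\in\C^2 .
$$
This is reminiscent of the restriction of parallel spinors to a hypersurface, cf.\ \cite{LR}.

Our results concern conservation laws depending on the first derivatives only, as in \cite{FM}. The example in Theorem \ref{six} uses trivial conservation laws. We do not know whether six nontrivial characteristic integrals can occur without linear degeneracy.

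\section{Appendix: calculations for Theorem \ref{main}}

\noindent{\bf A. Derivation of (\ref{pro}) and (\ref{curv}).}
Let $z=v\times w$. For symmetric $K,K'$ define $K*K'$ by $(K*K')z=Kv\times K'w+K'v\times Kw$. Then
\begin{gather*}
K*K=2\adj K,\qquad K*1=\tr K-K,\\
S*K=SK+KS-(\tr K)S-\tr SK,\qquad K*\adj S=(\tr SK)S-SKS,\\
\widehat{Kw}\,\widehat{K'v}-\widehat{Kv}\,\widehat{K'w}=-\tfrac14\,w\cdot[K,K']v-\tfrac12\,\widehat{(K*K')z}.
\end{gather*}
The commutation rule applied to (\ref{tw}) gives
$$
\hat wD_v\pi-\hat vD_w\pi=2\widehat{Sz}\,\pi-\widehat{Nz}\,\psi .
$$
By the identities above, (\ref{pro}) solves this equation. The solution is unique: the homogeneous system $\hat w\chi_v=\hat v\chi_w$, applied cyclically to an orthonormal basis, gives $\chi_v=-\chi_v$.

From (\ref{str}) we get $D_v\tr N=-4\kappa\cdot v$ and $(D_vN)w-(D_wN)v=2\kappa\times z-2(\tr N)Sz$, and so
$$
(D_vP)w-(D_wP)v=-4(\tr N)Sz .
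$$
Likewise $(D_vS)w-(D_wS)v=\frac12(\tr N-3N)z$. Differentiating (\ref{pro}), we obtain
\begin{gather*}
[D_v,D_w]\pi=\widehat{K_1z}\,\pi+(2\kappa\cdot z+\widehat{K_2z})\,\psi,\\
K_1=2\tr N-7N-16\adj S,\qquad K_2=2\,S*P+4(\tr N)S .
\end{gather*}
This has to equal $2D_{Sz}\pi-\widehat{Nz}\,\pi$. Since $K_1-8S^2+N=-6(\Delta-\tau)$ and $K_2+2PS=2C$, the resulting condition is (\ref{curv}).

\Step{B. Derivation of (\ref{I}) and (\ref{II}).}
Take spinors $o,\iota$ with $\langle o,\iota\rangle=1$, and put $l=o^2$, $m=-o\iota$, $n=-\frac12\iota^2$. The only nonzero dot products are $m\cdot m=l\cdot n=-1$, and
$$
m\times l=l,\qquad m\times n=-n,\qquad l\times n=m .
$$
Write $w_l=w\cdot l$, $K_{lm}=l\cdot Km$, and so on. Then $\tr K=-K_{mm}-K_{ln}-K_{nl}$ and
\begin{gather*}
\hat wo=-\tfrac12(w_mo+w_l\iota),\qquad \hat w\iota=-w_no+\tfrac12w_m\iota,\\
\kappa_l=B_{ml}-B_{lm},\qquad\kappa_m=B_{ln}-B_{nl}.
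\end{gather*}
Let $\psi=\psi_0o+\psi_1\iota$ and $\pi=\pi_0o+\pi_1\iota$. The $\iota$-component of (\ref{curv}) with $z=l$ says that
$$
r_0=\Delta_{lm}\pi_1-\Delta_{ll}\pi_0-2B_{ml}\psi_1+2B_{ll}\psi_0
$$
vanishes. This is (\ref{I}) for $\xi=o$, and $o$ is arbitrary. The term linear in $t$ in (\ref{I}) with $\xi=o+t\iota$ shows that
$$
r_1=3\Delta_{lm}\pi_0+2(\Delta_{ln}-\Delta_{mm})\pi_1-2(B_{ml}+2B_{lm})\psi_0-4(B_{nl}-B_{mm})\psi_1
$$
vanishes too.

Let a dot denote the derivative along $l$ in a frame that is parallel at the given point. Formulae (\ref{str}), (\ref{tw}) and (\ref{pro}) give
\begin{align*}
\dot\psi_0&=\pi_1,\qquad\dot\psi_1=0,\qquad\dot\Delta_{ll}=0,\qquad\dot\Delta_{lm}=2B_{ll},\\
\dot\pi_0&=-2S_{lm}\pi_0-4S_{ln}\pi_1+N_{lm}\psi_0-N_{mm}\psi_1,\\
\dot\pi_1&=-2S_{ll}\pi_0+2S_{lm}\pi_1+N_{ll}\psi_0-N_{lm}\psi_1,\\
\dot B_{ll}&=-2S_{lm}B_{ll}+2S_{ll}B_{ml}-4S_{ll}\kappa_l+\tfrac12(N_{lm}\Delta_{ll}-N_{ll}\Delta_{lm}),\\
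\dot B_{ml}&=2(BS)_{ll}-2S_{lm}B_{lm}+2S_{ll}B_{mm}-4S_{lm}\kappa_l+\tfrac12(N_{lm}\Delta_{lm}-N_{ll}\Delta_{mm}).
\end{align*}
Substitute these into $\dot r_0+2S_{lm}r_0+\frac23S_{ll}r_1=0$. The coefficients of $\pi_0$, $\pi_1$, $\psi_0$ are $0$, $4\tau S_{ll}$, $-\frac{16}3\kappa_lS_{ll}$. The coefficient of $\psi_1$ is
$$
(\Delta*N)_{ll}-4(BS)_{ll}+4S_{lm}\kappa_l+\tfrac43S_{ll}(\tr B+\kappa_m),
$$
where $(\Delta*N)_{ll}=\Delta_{ll}N_{mm}+\Delta_{mm}N_{ll}-2\Delta_{lm}N_{lm}$. We have
$$
\Delta*N=2\adj\Delta+4SB-4(\tr B)S,\qquad S_{lm}\kappa_l-S_{ll}\kappa_m=(BS-SB)_{ll}.
$$
So the coefficient of $\psi_1$ equals $2(\adj\Delta)_{ll}+(\frac{16}3\kappa_m-\frac83\tr B)S_{ll}$. The resulting identity is twice (\ref{II}) for $\xi=o$.

\Step{C. The case $s\ne0$, $F\cdot SF\equiv0$.}
Use the frame $o=\psi$, $\iota=\pi/s$, so that $S_{ll}\equiv0$. Put $S_1=S_{lm}$, $S_2=S_{ln}=-\frac12S_{mm}$, $S_3=S_{mn}$, $S_4=S_{nn}$. Equations (\ref{tw}) and (\ref{pro}) give
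\begin{align*}
D_m(l,m,n)&=(sm,\,-\zeta l-sn,\,\zeta m),& D_n(l,m,n)&=(0,\,-\zeta'l,\,\zeta'm),\\
s\zeta&=\tfrac12N_{mm}-N_{ln}-4sS_3,& s\zeta'&=N_{mn}-4sS_4,\\
\partial_ms&=N_{lm}-4sS_2,&\partial_ns&=2sS_3-\tfrac12N_{mm}.
\end{align*}
Differentiating $S_{ll}=0$ along $m$ and $n$ by means of (\ref{str}), we get $N_{ll}=2sS_1$ and $N_{lm}=0$. In the same way,
\begin{align*}
\partial_mS_1&=-3sS_2,&\partial_nS_1&=\tfrac12(N_{mm}-N_{ln}),\\
\partial_mS_2&=sS_3+\zeta S_1,&\partial_nS_2&=\tfrac12N_{mn}+\zeta'S_1,\\
\partial_mN_{ll}&=-4S_2N_{ll},&\partial_nN_{ll}&=-4S_1N_{ln}.
\end{align*}
Applying $\partial_m$ to $N_{ll}=2sS_1$ gives $s^2S_2=0$, so $S_2\equiv0$. With $c=s-2S_1$ we then have
\begin{gather*}
\Delta_{ll}=2cS_1,\qquad\Delta_{lm}=0,\qquad\Delta_{mm}=N_{mm},\\
\Delta_{ln}=N_{ln}+4S_1S_3,\qquad\Delta_{mn}=N_{mn}-4S_1S_4 .
\end{gather*}
The relations $\partial_n(N_{ll}-2sS_1)=0$, $\partial_mS_2=0$ and $\partial_nS_2=0$ become
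\begin{align}
(s-S_1)\Delta_{mm}+(4S_1-s)\Delta_{ln}&=-8cS_1S_3,\label{e1}\\
S_1(\Delta_{mm}-2\Delta_{ln})&=-2c^2S_3,\label{e2}\\
(s+2S_1)\Delta_{mn}&=4cS_1S_4.\label{e3}
\end{align}
The coefficients of $t$, $t^2$, $t^3$ in (\ref{I}) with $\xi=o+t\iota$ give
\begin{align}
(s-S_1)\Delta_{mm}-(s+2S_1)\Delta_{ln}&=4cS_1S_3,\label{e4}\\
(3s+2S_1)\Delta_{mn}&=4cS_1S_4,\label{e5}\\
s\Delta_{nn}&=-S_3\Delta_{mm}.\label{e6}
\end{align}
From (\ref{e3}) and (\ref{e5}) we get $\Delta_{mn}=0$ and $cS_1S_4=0$.

At a point where $S_1=0$, equations (\ref{e2}), (\ref{e4}), (\ref{e6}) give $S_3=0$, $\Delta_{mm}=\Delta_{ln}$, $\Delta_{nn}=0$. So $\Delta$ is scalar.

At a point where $S_1\ne0$, subtracting (\ref{e4}) from (\ref{e1}) gives $\Delta_{ln}=-2cS_3$. Then (\ref{e4}) and (\ref{e2}) read
$$
(s-S_1)\Delta_{mm}=-2csS_3=S_1\Delta_{mm}.
$$
Hence $c\Delta_{mm}=0$, and therefore $cS_3=0$ and $\Delta_{mm}=\Delta_{ln}=\Delta_{nn}=0$. Thus $\Delta=2cS_1\,nn^t$. If $c=0$, then $\Delta=0$. If $c\ne0$, then $S_2=S_3=S_4=0$, that is $Sn=0$, and (\ref{star}) holds with $d=n$.

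\end{document}
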